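# A short proof of the realization theorem for μ-limit sets of cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer, Delacourt, Poupet, Sablik and Theyssier proved that the persistent language of any growing computable sequence of words is the μ-limit language of a cellular automaton, and that the Cesàro limit language can be prescribed at the same time. We give a short, self-contained proof of their full theorem. Earlier constructions clean the initial configuration by comparing the ages of colliding counters, and then repeatedly merge computation zones. Ours does neither. Each machine claims one interval, prints on a moving layer of letters, and dies.

## 1. Introduction

### The theorem

All intervals are intervals of integers. For words $u,v$, let $f_u(v)$ be the number of occurrences of $u$ in $v$, divided by $|v|$. A *growing computable sequence* is a computable sequence $w=(w_i)$ of words with $|w_i|\to\infty$. Its persistent language is
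$$L_w=\{u : f_u(w_i)\not\to 0\}.$$
(In [1] one divides by $|v|-|u|$, which gives the same language.)

Let $F$ be a cellular automaton on $Q^{\mathbb Z}$, and let $x$ be a random configuration with law $\mu$. Let $p_t(u)$ be the probability that $u$ occurs at position $0$ in $F^t(x)$. The μ-limit language of Kůrka and Maass [8] and its Cesàro version are
$$L_\mu(F)=\{u : p_t(u)\not\to0\},\qquad C_\mu(F)=\Big\{u : \frac1T\sum_{t<T}p_t(u)\not\to0\Big\}.$$

**Theorem** ([1, Theorem 3.1]). *Let $w,w'$ be growing computable sequences over a finite alphabet $Q_0$. There is a cellular automaton $F$ over an alphabet $Q\supseteq Q_0$ such that, for every Bernoulli measure $\mu$ of full support on $Q^{\mathbb Z}$,*
$$L_\mu(F)=L_w\cup L_{w'}\qquad\text{and}\qquad C_\mu(F)=L_{w'}.$$
*In particular, taking $w'=w$ gives $L_\mu(F)=L_w$.*

This is the main theorem of [1]. That paper deduces from it the existence of $\Sigma^0_3$-complete μ-limit languages and the $\Pi^0_3$-hardness of all nontrivial properties of μ-limit sets.

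### Previous proofs

The proof in [1], which builds on [2, 5], has three mechanisms.

1. **Cleaning.** A special initial state emits counters that record their age. Colliding counters are compared by auxiliary signals, and the younger survives. This removes the spurious computations present in the initial configuration.
2. **Merging.** The cleaned line is cut into segments, which measure themselves and merge on a common schedule. An estimate over the history of mergers shows that they do not become too long.
3. **Copying.** In each segment, a head carrying a word fills the segment with copies of it.

Hellouin de Menibus and Sablik [7] use the same architecture to realize sets of limit measures, for a wider class of initial measures. Delacourt and Hellouin de Menibus [4] extend it to higher dimensions. Törmä [9] gives a streamlined version of the cleaning mechanism, which still compares ages. I know of no earlier proof of the theorem that avoids cleaning and merging.

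### What is new

The contribution is a proof that uses none of these three mechanisms. A machine gets one interval as its tape. If the interval has length $n$, the machine lives for at most about $10^n$ steps. It prints on a layer of letters that moves left, so the origin displays the output of the nearest active machine on its right.

At time $t\approx10^n$, only machines of length about $n$ or more are alive. Properly initialized machines of that length have density at least of order $3^{-n}$. Spurious ones have density at most of order $4^{-n}$. Since
$$3<\sqrt{10}<4,$$
the interval $[0,\sqrt t]$ very probably contains a properly initialized survivor and no spurious one. So spurious machines never have to be detected. Machines never need more space either, since longer ones take over when they die.

The proof uses only elementary probability and textbook facts about Turing machines: tracks, tape compression and one-tape simulation. It relies on the independence of the initial cells, and I do not claim the wider class of measures treated in [7].

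Some ingredients are borrowed. Running machines in finite pieces of a random configuration appears already in [3]. Counters with delayed carries are standard and are used in [4, 7]. Automata that act as the shift on their attractor are built in [6]. Lemma 4 is a version of the slowdown argument of [1].

### Printers

A *printer* is a deterministic Turing machine with one head and one tape, whose cells are $0,1,2,\dots$. It starts at cell $0$ on a blank tape, moves left or right at every step, and never halts or leaves the tape. Each right move outputs two letters of $Q_0$, and left moves output nothing. We also require:

> (S) For all large $m$, the head stays in the first $m$ cells during the first $10^m$ steps.

At least half of the first $s$ moves are right moves, so these moves output at least $s$ letters. Let $y=y_0y_1\cdots$ be the whole output. Put
$$R_t=\lfloor\log_{10}t\rfloor^2,\qquad I_t=[\,t-2\sqrt t,\ t+2\sqrt t\,].$$

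**Proposition.** *For every printer there is a cellular automaton $F$ over an alphabet $Q\supseteq Q_0$ with the following property. For every Bernoulli measure of full support, with probability tending to $1$ as $t\to\infty$, the word $F^t(x)_{[0,R_t)}$ is a factor of $y_{I_t}$.*

Section 2 defines $F$, Section 3 proves the Proposition, and Section 4 deduces the Theorem by choosing a printer.

## 2. The automaton

### States

Every cell holds a *letter* of $Q_0$ and is *vacant*, *fresh* or *used*.

- A vacant cell holds nothing else. We identify its state with its letter, so $Q_0\subseteq Q$.
- Fresh and used cells are called *occupied*. They carry a *label* in $\mathbb Z/4\mathbb Z$.
- A used cell also carries a *digit* in $\{0,1,\dots,10\}$, a tape symbol of the printer, and possibly a *head*, that is, a control state of the printer. The digit $10$ stands for $0$ with a pending carry.

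To *vacate* a cell is to erase everything in it except its letter. Occupied cells $z,z+1$ are *linked* if the label of $z+1$ is the label of $z$ plus one. A *block* is a maximal interval of occupied cells in which neighbours are linked. Its *first* and *last* cells are its leftmost and rightmost cells.

### The rule

A step of $F$ begins as follows.

- **(0)** Move all letters one cell to the left. Vacate every fresh cell that is linked to a used cell on its right.

Each block now consists of used cells followed by fresh cells, where either part may be empty. All blocks are then updated simultaneously.

A block whose first cell $z$ is fresh is entirely fresh. We call it *growing*.

- **(G)** If $z-1$ and $z-2$ are both vacant, then $z-1$ becomes a fresh cell linked to $z$. Otherwise the block *starts*: cell $z$ becomes used, with digit $0$, a blank symbol, and a head in the initial state.

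Every other block is *running*, and does the following in order.

- **(R1)** Its first fresh cell, if any, becomes used, with digit $0$, a blank symbol and no head.
- **(R2)** Each head performs one step of the printer. A head moving from $z$ to $z+1$ *prints* its two output letters over the letters in cells $z$ and $z+1$. A head that has no transition, or would leave the block, disappears without printing. If two heads enter or print in the same cell, the left one has priority.
- **(R3)** Each digit $d$ becomes $(d\bmod 10)+c$. Here $c=1$ if the cell is first in the block or its left neighbour had digit $10$, and $c=0$ otherwise. If the last cell of the block had digit $10$, it is vacated.

At each cell, each of these operations depends only on a bounded neighbourhood. So $F$ is a cellular automaton, and it does not depend on $\mu$.

### The life of a block

By the blocks *at time $0$* we mean those present after the first application of (0). Almost surely they are all finite.

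No rule creates a fresh cell linked to a used cell on its right, so (0) never vacates a cell again. Labels never change, and a cell added by (G) has a vacant left neighbour. Thus **blocks are never created, split or merged**. A block grows leftwards at speed one, possibly for no time at all. It then runs, losing cells from its right end.

The *birthplace* of a block is its first cell at time $0$. Its *size* is the supremum of its lengths over time. A block is *genuine* if it is growing at time $0$, and *spurious* otherwise. Spurious blocks never grow.

Give cell $z$ at time $t$ the *address* $z+t$. A letter keeps its address as it moves.

**Lemma 1.** *Consider a block of finite size $\ell$.*

1. *It has disappeared by time $3\cdot10^\ell$.*
2. *If it is genuine, it loses no cell during its first $10^\ell$ running steps.*
3. *If it is genuine and born at $a$, it prints a finite prefix of $y$ at the addresses $a+2,a+3,\dots$, and prints nothing else. For large $\ell$ this prefix has at least $10^\ell$ letters.*

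*Proof.* Consider a running block of current length $m$ with digits $d_0,\dots,d_{m-1}$, where fresh cells count as $0$. Put $V=\sum_i d_i10^i$, so that $0\le V<2\cdot10^m$. Each step either vacates the last cell or increases $V$ by exactly one. So the block loses a cell within $2\cdot10^m$ steps. A block of size $\ell$ is running by time $\ell$, and
$$\ell+2(10+10^2+\dots+10^\ell)\le3\cdot10^\ell.$$
This proves (1).

A genuine block starts with $V=0$, and its first loss of a cell requires $V\ge10^\ell$. This proves (2).

A genuine block starts with a single head, and (R1) supplies blank cells ahead of it. So the head simulates the printer correctly for as long as it exists. If the block has grown for $s$ steps, the head appears in cell $a-s$ at time $s+1$, that is, at address $a+1$. A left move preserves the address of the head. A right move raises it from $j$ to $j+2$ and prints at addresses $j+1$ and $j+2$. So the output is printed at consecutive addresses, beginning at $a+2$. For large $\ell$, the head survives $10^\ell$ steps by (2) and (S). This proves (3). ∎

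## 3. Proof of the Proposition

Fix a Bernoulli measure of full support. Constants may depend on it.

Divide the states into three classes: vacant, occupied with even label, and occupied with odd label. One class, call it $K$, has probability at least $1/3$. Two neighbouring cells with states in $K$ are never linked. Call a site $a$ *$m$-lucky* if the initial configuration on $[a-m-40,\ a+1]$ has the form
$$K^m\ (\text{vacant})^{40}\ (\text{fresh})\ (\text{vacant}).$$
This event depends on $m+42$ consecutive cells and has probability at least $\kappa3^{-m}$, where $\kappa>0$ is independent of $m$. Testing sites spaced $m+42$ apart gives, by independence,
$$\Pr(\text{a given interval of $N$ sites has no $m$-lucky site})\le\exp\Big(-\frac{\kappa\,3^{-m}N}{m+42}\Big).\tag{1}$$

**Lemma 2.** *An $m$-lucky site $a$ is the birthplace of a genuine block of size at least $m$. It remains the last cell of that block until time $10^m$ at least.*

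*Proof.* At time $0$, cell $a$ is a genuine block by itself. While it grows, no other block can grow into the part of the pattern on its left, because blocks grow only leftwards.

Consider any of the $m$ cells with states in $K$, other than the leftmost. If it is occupied, it is a one-cell block with an occupied left neighbour. So it has size $1$ and is gone by time $30$, before our block has crossed the $40$ vacant cells. Our block therefore grows over all but at most two of the $m$ cells, and has size at least $m$. The last assertion follows from Lemma 1(2), and is immediate if the block grows forever. ∎

**Lemma 3.** *For large $N$, the probability that a block of size at least $N$ is born at $0$ is at most $e^{-\sqrt N}$. In particular, almost surely all sizes are finite.*

*Proof.* Let $m=\lceil\log_{10}N\rceil$, so that $3^m\le3N^{0.48}$. By (1), for large $N$, both $[-N/2,-1]$ and $[1,N/2]$ contain an $m$-lucky site with probability at least $1-e^{-\sqrt N}$. By Lemma 2, these two sites belong to other blocks until time $N$. Until then, a block born at $0$ is trapped between them and has length less than $N$. But a block of size at least $N$ attains length at least $N$ by time $N$. ∎

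Now let $t$ be large, and put
$$n=\lfloor\log_{10}t\rfloor,\qquad R=R_t=n^2,\qquad W=[t,t+R).$$
Thus $W$ is the set of addresses of the cells $[0,R)$ at time $t$. Call a block *long* if its size is at least $n$. By Lemma 1(1), all other blocks are gone before time $t/2$.

### Four likely events

Each of the following events has probability tending to $1$.

**(A)** *Some site $g\in[0,\sqrt t]$ is $(n+2)$-lucky.*

This follows from (1), since $\sqrt t\ge(\sqrt{10})^n$ and $\sqrt{10}>3$.

**(B)** *No long spurious block is born in $[0,\sqrt t]$.*

The first $n$ cells of such a block are already linked in the initial configuration. Let $q_i$ be the probability that a cell has label $i$. The inequality of arithmetic and geometric means gives $q_0q_1q_2q_3\le4^{-4}$. So $n$ given consecutive cells are linked with probability at most
$$4(q_0q_1q_2q_3)^{\lfloor n/4\rfloor}\le4^{4-n}.$$
Hence (B) fails with probability $O(\sqrt t\,4^{-n})$, which tends to $0$ since $\sqrt{10}<4$.

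**(C)** *No long block ever meets the cells $[0,R)$.*

A block of size $\ell$ stays within distance $\ell$ of its birthplace. By Lemma 3, (C) fails with probability at most $\sum_{\ell\ge n}(n^2+2\ell)e^{-\sqrt\ell}$, which tends to $0$.

**(D)** *No long genuine block prints its last letter at an address in $W$.*

Let $\pi(j)$ be the probability that a long genuine block is born at $0$ and prints its last letter at address $j$. By shift invariance and Lemma 3, (D) fails with probability at most
$$\sum_{j\in W}\sum_{a\in\mathbb Z}\pi(j-a)\le n^2e^{-\sqrt n}\longrightarrow0.$$

### The window at time $t$

Assume (A)–(D). Let $G$ be the block born at $g$, and let $\mathcal B$ be the set of long blocks born in $[0,g]$, so that $G\in\mathcal B$. The blocks of $\mathcal B$ are genuine by (B), and always lie in $[R,g]$ by (C). In particular, they stop growing by time $\sqrt t$.

Between times $t/2$ and $t$, no other block meets $[0,g]$. Indeed, the blocks that are not long are gone. Long blocks born left of $0$ stay left of $0$ by (C). Blocks born right of $g$ cannot pass $G$, which holds cell $g$ until time $10^{n+2}>t$.

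Each address in $W$ crosses the cells $[R,g]$ between times $t-\sqrt t$ and $t$. It passes the surviving blocks of $\mathcal B$ in right-to-left order. From cell $g$ onwards, it meets no other block up to time $t$.

By Lemma 1(3), each block of $\mathcal B$ prints on an interval of addresses whose first element is at most $\sqrt t+2<t$. By (D), it therefore prints on all of $W$ or on none of $W$. The block $G$ prints on all of $W$, since it prints at least $10^{n+2}>10t$ letters.

Take the leftmost block of $\mathcal B$ that prints on $W$, and let $a\in[0,\sqrt t]$ be its birthplace. The letters it prints on $W$ are not overwritten up to time $t$. The cells $[0,R)$ are vacant at time $t$, so
$$F^t(x)_z=y_{t+z-a-2}\qquad(0\le z<R).$$
All these indices lie in $I_t$. This proves the Proposition. ∎

## 4. Proof of the Theorem

We first replace $w$ and $w'$ by sequences that are cheap to compute.

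**Lemma 4.** *For every growing computable sequence $w$ there is a sequence $v=(v_k)_{k\ge1}$ with $|v_k|=2k$ and $L_v=L_w$, such that $v_k$ is computable in space $O(k)$ and time polynomial in $k$.*

*Proof.* Take a machine that writes $w_0\#w_1\#\cdots$ on an output tape, at most one symbol per step. Let $w_{i(k)}$ be the last word completed within $k$ steps. Then $i(k)$ is nondecreasing and takes every value, and $m=|w_{i(k)}|$ is at most $k$.

Let $v_k$ be the prefix of length $2k$ of $w_{i(k)}w_{i(k)}\cdots$. For the finitely many $k$ for which $w_{i(k)}$ is undefined or empty, let $v_k$ repeat a fixed letter. The resource bounds hold because only $k$ steps are simulated.

The word $v_k$ contains at least $k/m$ disjoint copies of $w_{i(k)}$, and is a prefix of a concatenation of at most $3k/m$ copies. So for nonempty $u$,
$$\tfrac12f_u(w_{i(k)})\le f_u(v_k)\le\tfrac32\big(f_u(w_{i(k)})+|u|/m\big).$$
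Since $m\to\infty$, we get $L_v=L_w$. ∎

Let $v$ and $v'$ be obtained in this way from $w$ and $w'$.

**Lemma 5.** *There is a printer with output*
$$y=\prod_{k\ge1}(v_k)^{4^k}\,(v'_k)^{10^k+e_k},$$
*where $e_k\ge0$ is bounded by a polynomial in $k$.*

*Proof.* In stage $k$ the head makes round trips between cells $0$ and $k$, which are marked. Cells $0,\dots,k-1$ store $v_k$ and $v'_k$ on two tracks, two letters per cell. When it leaves a cell to the right, the head outputs the pair stored there on one of the tracks. So a round trip takes $2k$ steps and outputs $v_k$ or $v'_k$, as desired.

On spare tracks, and without slowing down, a round trip can add one to a counter. It can also perform one step of a simulated one-tape machine. The simulated head is a mark, which is moved on the outward or the return leg as required.

The printer outputs $v_k$ until a $k$-digit counter in base $4$ overflows. It then outputs $v'_k$ until a $k$-digit counter in base $10$ overflows. Still outputting $v'_k$, it spends $e_k$ further round trips simulating the computation of $v_{k+1}$ and $v'_{k+1}$. By Lemma 4 and tape compression, this fits in cells $0,\dots,k$, and $e_k$ is polynomially bounded. On the last return leg it copies the new words to the two output tracks and clears the spare tracks. On the next outward leg it moves the end mark to $k+1$. The data for stage $1$ are supplied by the finite control.

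Stage $m-1$ uses $m$ cells and lasts at least $2(m-1)10^{m-1}$ steps. This is at least $10^m$ when $m\ge6$, so (S) holds. ∎

Let $F$ be the automaton that the Proposition gives for this printer. Fix a Bernoulli measure $\mu$ of full support and a nonempty word $u$ over $Q$. (The empty word lies in all the languages concerned.) Write
$$p_t=p_t(u),\qquad\alpha_k=f_u(v_k),\qquad\alpha'_k=f_u(v'_k).$$
By Lemma 4, $u\in L_w$ if and only if $\alpha_k\not\to0$, and $u\in L_{w'}$ if and only if $\alpha'_k\not\to0$.

Let $J_k$ and $J'_k$ be the intervals of positions of $y$ occupied by the two powers output in stage $k$. Write $J_k\cup J'_k=[T_{k-1},T_k)$. Then
$$|J_k|=2k\,4^k,\qquad|J'_k|\sim2k\,10^k,\qquad T_k/T_{k-1}\to10.$$
For $t\in[T_{k-1},T_k)$ we have $t=\Theta(k10^k)$. Hence $R_t\sim k^2$ and $|I_t|=o(4^k)$, uniformly in such $t$.

A factor of $y_{I_t}$ of length $R_t$ consists of $O(k)$ whole words from the list $v'_{k-1},v_k,v'_k,v_{k+1}$, together with two end fragments of length $O(k)$. All but $O(k)=o(R_t)$ occurrences of $u$ in this factor lie inside the whole words. By shift invariance,
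$$p_t=\mathbb E\,f_u\big(F^t(x)_{[0,R_t)}\big)+o(1).$$
The Proposition therefore gives:

> (∗) For $t\in[T_{k-1},T_k)$, the number $p_t$ is, up to an error that tends to $0$ as $t\to\infty$, a weighted average of those among $\alpha'_{k-1},\alpha_k,\alpha'_k,\alpha_{k+1}$ whose intervals $J'_{k-1},J_k,J'_k,J_{k+1}$ meet $I_t$.

**The μ-limit language.** For large $k$, the midpoint $t$ of $J_k$ satisfies $I_t\subseteq J_k$, and likewise for $J'_k$. So (∗) gives
$$\limsup_tp_t=\max\big(\limsup_k\alpha_k,\ \limsup_k\alpha'_k\big).$$
Hence $L_\mu(F)=L_w\cup L_{w'}$.

**The Cesàro language.** We have $I_t\subseteq J'_k$ for all but $O(k4^k)$ of the times $t\in[T_{k-1},T_k)$. So (∗) gives
$$\sum_{T_{k-1}\le t<T_k}p_t=\big(\alpha'_k+o(1)\big)(T_k-T_{k-1}).$$
Put $M(T)=\frac1T\sum_{t<T}p_t$. Then $M(T_k)\ge\frac9{10}\alpha'_k-o(1)$, so $M(T)\to0$ implies $\alpha'_k\to0$.

Conversely, suppose $\alpha'_k\to0$. Summing over the stages gives $M(T_k)\to0$. For $T_{k-1}\le T\le T_k$ we have $M(T)\le(T_k/T_{k-1})\,M(T_k)$, so $M(T)\to0$. Hence $C_\mu(F)=L_{w'}$, and the Theorem is proved. ∎

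The construction is effective: the local rule of $F$ can be computed from programs for $w$ and $w'$, as the hardness reductions in [1] require.
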